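# Negative-weight shortest paths by bisection: a short proof of Yuster's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster proved that single-source shortest paths in $H$-minor-free digraphs with integer weights at least $-L$ can be computed in $O(n^{1.392}\log L)$ time. We give a short, self-contained proof by a deterministic algorithm that runs in near-linear time on every digraph. After standard scaling, we cover the vertices by two sets, each of size about $n/2$, between which the relevant shortest paths alternate only polylogarithmically often. We recurse on the two sets and then run Dijkstra's algorithm on them in turn. The only results assumed are the algorithms of Dijkstra and Bellman–Ford.

## 1. Introduction

Let $G$ be a digraph with $n$ vertices, $m$ edges, a source $s$, and integer edge weights $w\ge -L$, where $L\ge2$. We assume there are no loops or parallel edges. To *solve SSSP* is to compute the distances and a shortest-path tree from $s$, or to report that a negative cycle is reachable from $s$. As usual, arithmetic has unit cost.

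**Theorem 1 (Yuster [1]).** *For every fixed graph $H$, SSSP in $H$-minor-free digraphs can be solved deterministically in time $\tilde O(n^{\sqrt{11.5}-2}\log L)\le O(n^{1.392}\log L)$. On an arbitrary input, the algorithm either solves SSSP or exhibits an $H$-minor in the underlying undirected graph.*

Minor-free graphs have $O(n)$ edges, so the substance of Theorem 1 is contained in the following stronger statement.

**Theorem 2.** *SSSP in any digraph can be solved deterministically in time $O((m+n)\log^6 n\,\log(nL))$.*

### Previous results

Yuster's proof combines two separator algorithms, the framework of Henzinger, Klein, Rao and Subramanian [2], and Goldberg's algorithm [3]. Wulff-Nilsen [4] improved the bound to $\tilde O(n^{4/3}\log L)$, again using separators. Separators of size $O(\sqrt n)$ can now be found in linear time [5], so the method of [2] applies directly. That route still needs a separator theorem, a division into regions, distance computations inside the regions, and Goldberg's algorithm.

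For general digraphs, Bernstein, Nanongkai and Wulff-Nilsen [6] gave a randomized near-linear algorithm, improved in [7, 8]. A deterministic almost-linear bound follows from minimum-cost flow [9]. Deterministic near-linear algorithms were found independently by Haeupler, Jiang and Saranurak [10] and by Li [11]. The fastest deterministic bound we know is Duong's $O((m+n\log\log n)\log^2n\log(nL))$ [12]. Each of these deterministic results implies the time bound in Theorem 1. The simplest previous proof we know is Li's.

### What is new

The bound in Theorem 2 is not new. Our contribution is the bisection lemma (Lemma 4) and the proof it yields. The lemma produces two half-size sets that work for shortest paths at all distance scales at once. This simplifies the proof in [11] in three places.

1. **The recursion.** Li recurses on pairs consisting of a vertex set and a diameter bound. A call has up to three children, each smaller either in volume or in weak diameter measured in the original graph. Here a call takes only a graph and makes two calls of about half the size. The distance scale is just a local variable in one loop.
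2. **The decomposition.** Li has separate light and heavy constructions, each with its own size lemma and path-colouring lemma. Here there is one loop, with one size invariant and one claim about paths. As in Hoare's selection algorithm, the loop keeps cutting only the part that contains the median.
3. **The merge.** We alternate between the two halves, and need no auxiliary graph.

The price is a larger power of $\log n$. Also, like [1] and unlike [11], we detect a negative cycle without outputting one.

Several ingredients are borrowed. Potentials are from Johnson [13]. The form of scaling is from [6], following [3], and restricted graphs are adapted from [7]. Growing a ball until its shell is thin is classical. Growing padded in-balls and out-balls in lockstep, duplicating their shells, and intersecting two large balls are from [10, 11]. Alternating Dijkstra's algorithm with edge relaxations is the idea of the hybrid algorithm of Dinitz and Itzhak [14].

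## 2. Restricted graphs

Given edge weights $c$ and a *potential* $\varphi:V\to\mathbb R$, put
$$c^\varphi(u,v)=c(u,v)+\varphi(u)-\varphi(v).$$
This preserves cycle weights and changes the weights of all $u$–$v$ paths equally. The potential is *feasible* if $c^\varphi\ge0$. Dijkstra's algorithm can then be run on $c^\varphi$.

Write $|P|$ for the number of edges of a walk $P$. A digraph with real weights $c$ is *restricted* if

- every vertex is incident with at most three edges,
- $c(e)\ge-1$ for every edge $e$, and
- $c(C)\ge|C|$ for every cycle $C$, and hence for every closed walk.

Induced subgraphs of restricted graphs are restricted. Our main task is to find a feasible potential for a restricted graph.

Call a path *optimal* if it has minimum weight among all paths with the same last vertex, including the one-vertex path. Let $\psi(v)\le0$ be the weight of an optimal path ending at $v$. Then $\psi(v)\le\psi(u)+c(u,v)$ for every edge $(u,v)$, so $\psi$ is feasible.

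Define the *length* of an edge by $\ell(e)=c(e)+2\ge1$. In Sections 2–4, "weight" refers to $c$, while "length" and "distance" refer to $\ell$.

**Lemma 3.** *Let $P$ be an optimal path in a restricted graph with $n$ vertices.*

*(a) $\ell(P)<2n$.*

*(b) If the ends of a subpath $Q$ of $P$ are within distance $D$ of each other in both directions, then $\ell(Q)\le5D$.*

*Proof.* (a) We have $\ell(P)=c(P)+2|P|$, with $c(P)\le0$ and $|P|<n$.

(b) The path $Q$ has minimum weight between its ends, and $c\le\ell$, so $c(Q)\le D$. Adding a return path of length at most $D$ gives a closed walk of weight at most $2D$. Hence $|Q|\le2D$, and $\ell(Q)=c(Q)+2|Q|\le5D$. ∎

## 3. The bisection lemma

Let $N$ be an upper bound on the number of vertices, fixed throughout the recursion. Put
$$\lambda=\lceil\log_2N\rceil+4,\qquad \varepsilon=\frac1{6\lambda^2},\qquad k=\frac\lambda\varepsilon,\qquad K=20k\lambda=O(\lambda^4).$$
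Given a cover $V=X\cup Y$, a *crossing* is a path that starts outside $X$ and ends outside $Y$.

**Lemma 4.** *Given a restricted graph $G$ with $n\le N$ vertices, one can find in $O(n\lambda^2)$ time a cover $V=X\cup Y$ such that*
$$|X|,|Y|\le\lceil n/2\rceil+\frac n{2\lambda},$$
*and every optimal path contains at most $K$ edge-disjoint crossings.*

*Proof.* We maintain a partition $V=A\cup M\cup B$, where $M$ holds the undecided vertices, and a step size $p>0$. Out-balls will go to $B$ and in-balls to $A$, so that it is a long way from $B$ to $A$.

**Balls.** For $v\in M$, let $F_i$ be the set of vertices at distance at most $ip$ from $v$ in $G[M]$. Take the least integer $i\ge0$ with $|F_{i+1}|\le(1+\varepsilon)|F_i|$, and put $F=F_i$ and $F^+=F_{i+1}$. Define $R\subseteq R^+$ in the same way, using distances *to* $v$.

By minimality, $2^{\varepsilon i}\le(1+\varepsilon)^i\le n$, so $i+1\le k$. Thus $F^+$ and $R^+$ have radius at most $kp$. The triangle inequality gives:

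> (∗) A path in $G[M]$ of length at most $p$ lies in $F^+$ if it starts in $F$, and lies in $R^+$ if it ends in $R$.

**The algorithm.** Start with $A=B=\emptyset$, $M=V$ and $p=2^{\lambda-1}\ge2n$. While $M\neq\emptyset$, pick any $v\in M$, grow its balls, and perform one applicable step:

1. If $|B|+|F|\le\lceil n/2\rceil$: move $F$ to $B$ and mark $F^+\setminus F$.
2. If $|A|+|R|\le\lceil n/2\rceil$: move $R$ to $A$ and mark $R^+\setminus R$.
3. If neither holds: move $M\setminus F^+$ to $A$ and $F^+\setminus R^+$ to $B$, leaving $M=F^+\cap R^+$. Mark $F^+\setminus F$ and $R^+\setminus R$, and halve $p$.

Marking a vertex does not move it. At the end, let $S$ be the set of marked vertices, and return $X=A\cup S$ and $Y=B\cup S$.

Steps 1 and 2 shrink $M$. If $p<1$, then $F=R=\{v\}$, and step 1 or 2 applies because $|A|+|B|<n$. So step 3 occurs at most $\lambda$ times, and the loop ends.

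**Sizes.** We always have $|A|,|B|\le\lceil n/2\rceil$. Steps 1 and 2 preserve this by definition. Just before step 3, both $B\cup F$ and $A\cup R$ have more than $n/2$ vertices. The new $A$ avoids the first of these sets, and the new $B$ avoids the second.

Steps 1 and 2 mark at most $\varepsilon$ times as many vertices as they move. Each step 3 marks at most $2\varepsilon n$ vertices. Hence $|S|\le(1+2\lambda)\varepsilon n\le n/(2\lambda)$.

**Time.** Dijkstra's algorithm with a binary heap, stopped once $F^+$ is known, finds $F$ and $F^+$ in $O(|F|\lambda)$ time, since degrees are bounded and $|F^+|\le2|F|$. The same holds for $R$.

Run the two searches in lockstep, one operation at a time. Stop both as soon as one has finished with a ball that passes its test in step 1 or 2. These steps then cost $O(\lambda)$ per vertex moved. Each step 3 costs $O(n\lambda)$. The total is $O(n\lambda^2)$.

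**Crossings.** Let $Q$ be a crossing of the final cover, from $b$ to $a$. Then neither end is ever marked, $b$ is never moved to $A$, and $a$ is never moved to $B$. Consider the first iteration that moves a vertex of $Q$. At its start, $Q$ lies in $G[M]$. Call the value of $p$ at that moment the *scale* of $Q$.

*Claim: a crossing of scale $p$ has length greater than $p$.*

Suppose $\ell(Q)\le p$, and apply (∗) to that iteration.

- In step 1, $Q$ meets $F$, so $a\in F^+$. Then $a$ is marked or moved to $B$, a contradiction.
- In step 2, $Q$ meets $R$, so $b\in R^+$. Then $b$ is marked or moved to $A$, a contradiction.
- In step 3, $b$ is neither marked nor moved to $A$, so $b\in F$ and $Q$ lies in $F^+$. Now $a\in F^+$ is neither marked nor moved to $B$, so $a\in R$ and $Q$ lies in $R^+$. Thus no vertex of $Q$ is moved, a contradiction.

This proves the claim.

Now fix an optimal path $P$ and a family of edge-disjoint crossings on it. By the claim and Lemma 3(a), none has the initial scale.

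Every later scale $p$ was set by a step 3 whose balls had step size $2p$. That step left a set $M_p$ whose vertices are within distance $2kp$ both to and from one centre. So they are within distance $4kp$ of each other in $G$. All crossings of scale $p$ lie in $M_p$, and hence between the first and last vertices of $P$ in $M_p$. By Lemma 3(b), this part of $P$ has length at most $20kp$. By the claim, the family has at most $20k$ crossings of scale $p$.

There are at most $\lambda$ later scales, so the family has at most $20k\lambda=K$ members. ∎

## 4. Divide and conquer

**Lemma 5.** *The feasible potential $\psi$ of a restricted graph with $N$ vertices can be computed in $O(N\lambda^6)$ time.*

*Proof.* Consider a recursive call on a restricted graph $G$ with $n$ vertices. If $n\le\lambda$, use Bellman–Ford, in $O(n\lambda)$ time. Otherwise, find $X$ and $Y$ by Lemma 4, and recursively compute feasible potentials $\psi_X$ for $G[X]$ and $\psi_Y$ for $G[Y]$.

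Set $d(v)=0$ for all $v$. For $Z\in\{X,Y\}$, a *$Z$-sweep* consists of two operations.

- For all $v\in Z$, replace $d(v)$ by the minimum of $d(u)+c(Q)$ over all $u\in Z$ and all $u$–$v$ paths $Q$ in $G[Z]$. This is one run of Dijkstra's algorithm on $c^{\psi_Z}$, with the key of each vertex $u$ being $d(u)-\psi_Z(u)$.
- For every edge $(u,v)$ of $G$, set $d(v)\leftarrow\min\{d(v),\,d(u)+c(u,v)\}$.

Perform $2K+2$ sweeps, in the order $X,Y,X,Y,\dots$, and return $d$.

**Correctness.** Each $d(v)$ is always the weight of a walk ending at $v$, so $d(v)\ge\psi(v)$.

Conversely, cut an optimal path $P$ ending at $v$ greedily into vertex-disjoint segments. Take the longest prefix in $X$ (possibly empty), then the longest following segment in $Y$, then the longest in $X$, and so on. Every $Y$-segment starts outside $X$, and the next $X$-segment, if there is one, starts outside $Y$. The subpath between these two starting vertices is a crossing, and these crossings are edge-disjoint. So there are at most $K+1$ $X$-segments, and at most $2K+2$ segments in all.

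The $j$th sweep propagates labels along the $j$th segment and across the edge that follows it. By induction, after this sweep $d(x)$ is at most the weight of the prefix of $P$ ending at $x$, for every $x$ in the $j$th segment and for the next vertex of $P$. At the end, $d(v)\le c(P)=\psi(v)$.

**Time.** Apart from its recursive calls, a call costs $O(Kn\lambda)=O(n\lambda^5)$. For $n>\lambda$, Lemma 4 gives
$$|X|,|Y|\le\Big(\frac12+\frac1\lambda\Big)n\le\frac34n.$$
So the recursion has depth at most $3\lambda$. The graphs at any one depth have at most $(1+2/\lambda)^{3\lambda}N\le e^6N$ vertices in total. The overall time is $O(N\lambda^6)$. ∎

## 5. Proof of Theorem 2

Delete the vertices unreachable from $s$. We may suppose that some edge remains. Assume for now that there is no negative cycle.

**Degrees.** Replace each vertex of degree $r\ge2$ by a directed cycle of $r$ vertices with zero-weight edges, and attach one original edge to each of them. This preserves distances and creates no negative cycle. The new graph has $N\le2m$ vertices, each incident with at most three edges.

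**Scaling.** For $t>0$, define weights $c_t(e)=t\,w(e)+1$. For $t=1/L$, the zero potential is feasible. Suppose $\varphi$ is feasible for $c_t$. Then
$$c_{2t}^{2\varphi}=2c_t^\varphi-1\ge-1,$$
and under these weights each cycle $C$ has weight $2t\,w(C)+|C|\ge|C|$. So the graph with weights $c_{2t}^{2\varphi}$ is restricted. Lemma 5 gives a feasible potential $\psi$ for it, and $2\varphi+\psi$ is feasible for $c_{2t}$.

After $\lceil\log_2(NL)\rceil$ doublings, we have a feasible potential for $c_t$ with $t\ge N$. One run of Dijkstra's algorithm now gives $c_t$-shortest paths from a copy of $s$. These paths are also $w$-shortest, because $c_t(P)=t\,w(P)+|P|$, where $w(P)$ is an integer and $0\le|P|<t$.

Summing $w$ along the resulting tree gives the distances $d$ in the original graph. A breadth-first search from $s$ along the original edges with $d(u)+w(u,v)=d(v)$ gives a shortest-path tree.

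The total time is $O(n+m+N\lambda^6\log(NL))$, as required. All weights and potentials are multiples of $1/L$, polynomially bounded in $N$, $L$ and $\max|w|$, so no long numbers arise.

**Negative cycles.** On an arbitrary input, run the same algorithm, aborting if it exceeds its time bound or passes a negative edge to Dijkstra's algorithm. Check that its output is finite and satisfies $d(v)\le d(u)+w(u,v)$ on every edge. Without a negative cycle, the run finishes and passes this check. With one, no labels can pass it. So we report a negative cycle exactly when the run aborts or the check fails. ∎

## 6. Proof of Theorem 1

It remains to show that $H$-minor-free graphs are sparse, and to find the minor in a dense graph. Sparsity is Mader's classical theorem [15], and linear-time algorithmic versions are known [16]. For completeness we include a proof, using the standard device of breadth-first layers.

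**Lemma 6.** *Fix $h\ge0$. In a simple undirected bipartite graph $J$ with more than $3^h|V(J)|$ edges, one can find in linear time $h$ disjoint, connected, pairwise adjacent vertex sets, each of size at least two.*

*Proof.* We use induction on $h$, the case $h=0$ being trivial. By passing to a component, assume $J$ is connected. Pick an edge $xy$. For $i\ge1$, let $V_i$ be the set of vertices other than $y$ at distance $i$ from $x$, and let $J_i=J[V_i\cup V_{i+1}]$.

Since $J$ is bipartite, each $V_i$ is independent, and at most $|V(J)|$ edges meet $\{x,y\}$. More than $2\cdot3^{h-1}|V(J)|$ edges remain, and each lies in some $J_i$. Each vertex lies in at most two of the $J_i$. Hence some $J_i$ has more than $3^{h-1}|V(J_i)|$ edges.

Induction gives $h-1$ sets in this $J_i$. Each contains an edge, and therefore a vertex of $V_i$. So each is adjacent to the connected set $\{x,y\}\cup V_1\cup\dots\cup V_{i-1}$, which we take as the last set. ∎

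Let $h=|V(H)|$. Suppose first that the underlying simple graph of $G$ has more than $2\cdot3^hn$ edges. Keep $2\cdot3^hn+1$ of them, and two-colour the vertices greedily so that at least half of these edges join different colours. Lemma 6 then gives a $K_h$-minor, and hence an $H$-minor, in $O(n)$ time.

Otherwise $m=O(n)$, and Theorem 2 solves SSSP in time
$$O(n\log^6n\,\log(nL))\le O(n\log^7n\,\log L)\le O(n^{\sqrt{11.5}-2}\log L).$$
This proves Theorem 1. ∎
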